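\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{De}{Definition}
\newenvironment{definition}{\begin{De}\rm}{\end{De}}
\newtheorem{Ex}{Example}
\newenvironment{example}{\begin{Ex}\rm}{\end{Ex}}
\newenvironment{proof}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\sc On the solvability of the Dirichlet problem for\\[1mm]
graphs of prescribed weighted mean curvature}\\[1cm]
{\small\bf Abstract}\\[0.3cm]
\begin{minipage}{13cm}\small
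We give necessary and sufficient conditions under which the Dirichlet problem for
graphs of prescribed weighted mean curvature is solvable for all boundary values.
The dimension and the elliptic $C^1$ weight matrix are arbitrary, and no variational
structure is assumed. In particular, we remove the condition on the gradient of the
prescribed curvature from the existence theorem of Bergner and Dittrich, allow equality
in the boundary curvature condition, and admit continuous boundary values. The last
point rests on an interior gradient estimate in terms of the modulus of continuity.
For constant weighted mean curvature we show that Serrin's criterion remains valid
except in one critical case, where an explicit example shows that it can fail.
\end{minipage}
\end{center}

\section*{Introduction}

Let $n\geq2$. By a weight matrix we mean a symmetric
$G\in C^1(\R^{n+1}\setminus\{0\},\R^{(n+1)\times(n+1)})$ with
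$$ tG(tp)=G(p)\quad(t>0),\qquad G(p)p=0,\qquad
\langle G(p)y,y\rangle>0\quad\mbox{for }y\in p^\perp\setminus\{0\}. $$
The weighted mean curvature of a hypersurface with normal $N$ is the trace of the product
of $G(N)$ and the shape operator. The weight $G_0(p)=|p|^{-3}(|p|^2E-pp^T)$, with $E$ the
identity matrix, gives the usual mean curvature. Hessians $G=D^2F$ arise from anisotropic
surface energies, but a general weight belongs to no variational problem.

Throughout, $\Omega\subset\R^n$ is a bounded connected $C^{2+\alpha}$-domain, $0<\alpha<1$, and
$$ \cH=\cH(x,z):\ol\Omega\times\R\to\R\quad\mbox{is locally Lipschitz and nondecreasing in }z. $$
By \cite[Section 2]{BD}, graphs of weighted mean curvature $\cH$ with boundary values $g$ are
the solutions of
\begin{equation}\label{DP}
Qu:=\sum_{i,j=1}^nG_{ij}(-\nabla u,1)\,\partial_{ij}u=\cH(x,u)\quad\mbox{in }\Omega,
\qquad u=g\quad\mbox{on }\partial\Omega .
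\end{equation}
Let $\hat G$ be the upper left $n\times n$ block of $G$ and
$d(x)=\operatorname{dist}(x,\partial\Omega)$. With respect to its inner and outer normal, the
cylinder $\partial\Omega\times\R$ has the weighted mean curvatures
$$ H_G^+=-\tr\big(\hat G(\nabla d,0)D^2d\big),\qquad H_G^-=\tr\big(\hat G(-\nabla d,0)D^2d\big). $$
Bergner and Dittrich \cite[Theorem 5]{BD} solved (\ref{DP}) for $g\in C^{2+\alpha}$ and
$G,\cH\in C^{1+\alpha}$, assuming $H_G^-<0<H_G^+$ and, for all $z\in\R$ and $p\in S^n$,
\begin{gather}
\Omega\subset B_R(0),\qquad R\,|\cH|\leq\tr G(p),\label{a1}\\
H_G^-<\cH<H_G^+\quad\mbox{on }\partial\Omega,\label{a2}\\
\cH^2\geq\tr G(p)\,|\nabla\cH|.\label{a3}
\end{gather}
They remarked that (\ref{a3}) might be relaxed. It is a strong restriction: it excludes
every $\cH\not\equiv0$ which has a zero.

More is known for special weights. For $G_0$ and constant $\cH$, Serrin \cite{Se} proved that
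solvability for all boundary values is equivalent to (\ref{a2}) with equality allowed. For
$G_0$ and variable $\cH$ there are the integral conditions of Giaquinta \cite{Gia} and Giusti
\cite{Giu}; see also \cite[Chapter 16]{GT}. Bergner \cite{Be}, Marquardt \cite{Ma} and Zhou
\cite{Zh} let the prescribed mean curvature depend on the normal, which includes scalar
multiples of $G_0$. For $G=D^2F$ one has the interior gradient estimate of Simon \cite{Si1}.
Using his method, Chen, Lan and Liu \cite{CLL} recently treated even integrands $F$ with
$\cH\equiv0$, $H_G^+\geq0$ and continuous $g$. That method needs the divergence form of the
equation. For $n=2$ there is a theory which does not, see \cite{Si2}.

We prove the following for every weight and every dimension. Problem (\ref{DP}) is solvable in
$C^{2+\alpha}(\ol\Omega)$ for all $g\in C^{2+\alpha}(\partial\Omega)$ {\it if and only if}
\begin{equation}\label{S}
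H_G^-(x)\leq\cH(x,z)\leq H_G^+(x)\quad\mbox{for all }x\in\partial\Omega,\ z\in\R
\end{equation}
and the differential equation has a bounded subsolution and a bounded supersolution. No
boundary condition or ordering is imposed on these two functions. The problem is then also
solvable for all continuous $g$. If $\cH=\cH(x)$, the second condition can be replaced by the
absence of a geometric obstruction (Theorem \ref{main}). As a consequence, (\ref{a3}) can be
deleted from the theorem of \cite{BD}; alternatively, (\ref{a1}) can be deleted (Corollary
\ref{explicit}). For constant $\cH$, condition (\ref{S}) alone is necessary and sufficient,
unless $\cH\neq0$ and the cylinder $\partial\Omega\times\R$ itself has constant weighted mean
curvature $\cH$ (Corollary \ref{constant}). This exception is absent from Serrin's theorem,
but for general weights it cannot be avoided (Example \ref{ex}).

Our gradient estimates compare the solution at two points instead of differentiating the
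equation. This technique goes back to Kruzhkov and to Ishii and Lions \cite{IL}, from whom we
also take the scheme of proving first a H\"older and then a Lipschitz bound. Related arguments
were applied to the mean curvature equation by Barles \cite{Ba} and to anisotropic flows by
Andrews and Clutterbuck \cite{AC}. Our observation is that the error caused by a cut-off
function of small slope is absorbed by the smallest eigenvalue of the equation, although this
eigenvalue degenerates.

Section 1 contains the two-point inequality, and Section 2 the global and interior gradient
estimates. In Section 3 we construct subsolutions. Section 4 deals with the boundary
condition (\ref{S}), using barriers modelled on \cite{Se} and \cite[Chapter 14]{GT}. The
Dirichlet problem is solved in Section 5.

\section{A two-point inequality for graphs}

For $q\in\R^n$ put $A(q)=\hat G(-q,1)$ and $W=W(q)=\sqrt{1+|q|^2}$, so that
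$Qu=\tr(A(\nabla u)D^2u)$. Let $0<\lambda\leq\Lambda$ be bounds for the eigenvalues of $G(p)$ on
$p^\perp$, $p\in S^n$. Projecting $(\xi,0)$ onto $(-q,1)^\perp$ we find
\begin{equation}\label{ell}
\lambda\,\frac{W^2|\xi|^2-\langle q,\xi\rangle^2}{W^3}\leq\langle A(q)\xi,\xi\rangle
\leq\Lambda\,\frac{W^2|\xi|^2-\langle q,\xi\rangle^2}{W^3}.
\end{equation}
In particular $\lambda W^{-3}E\leq A\leq\Lambda W^{-1}E$. For $0\leq\ve\leq1$ we introduce
$$ \chi_\ve=\max(\ve-W^{-1/2},0),\qquad A_\ve=A+\chi_\ve^2E,\qquad
Q_\ve u=\tr\big(A_\ve(\nabla u)D^2u\big). $$
The matrix $A_\ve$ is of class $C^1$, and $Q_0=Q$. For $\ve>0$ it is bounded and uniformly
positive definite on $\R^n$, and it equals $A$ where $W\leq\ve^{-2}$. We have
$$ A_\ve\geq\mu^2E\qquad\mbox{with}\quad\mu(q):=\big(\lambda W^{-3}+\chi_\ve^2\big)^{1/2}. $$
Matrices are measured in the Frobenius norm.

\begin{lemma}\label{root}
There are $n\times(2n+1)$ matrices $\Sigma(q)$ with $\Sigma\Sigma^T=A_\ve$ and a constant
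$\Gamma=\Gamma(n,G)\geq1$, independent of $\ve$, such that for $p,q\in\R^n$ with $|p-q|\leq1$
$$ |\Sigma(p)-\Sigma(q)|\leq\Gamma\mu(q)|p-q|,\qquad|\Sigma(p)|\leq\Gamma\mu(q)W(q). $$
\end{lemma}
\begin{proof}
For $N\in S^n$ we have $G(N)^{1/2}=(G(N)+NN^T)^{1/2}-NN^T$, and $G(N)+NN^T$ is positive definite.
Hence $G^{1/2}$ is of class $C^1$. It is homogeneous of degree $-1/2$. With the projection
$\pi:\R^{n+1}\to\R^n$ onto the first $n$ coordinates, set
$$ \Sigma(q)=\big(\pi\,G(-q,1)^{1/2},\ \chi_\ve(q)E\big). $$
Both blocks are locally Lipschitz, with derivatives bounded by $CW^{-3/2}$. On the segment from
$q$ to $p$ we have $W\geq W(q)/2$, which gives the first estimate. The second follows from the
first and from $|\Sigma(q)|^2=\tr A_\ve(q)\leq n\Lambda W^{-1}+n\chi_\ve^2\leq C\mu^2W^2$.
\end{proof}

In the gradient estimates, the differential equation enters only through the condition
\begin{equation}\label{L}
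Q_\ve u(x)-Q_\ve u(y)\geq-L|x-y|\qquad\mbox{whenever }u(x)\geq u(y),
\end{equation}
with some $L>0$. By the monotonicity of $\cH$, a solution of $Q_\ve u=\cH(x,u)$ with $|u|\leq M$
satisfies (\ref{L}) if $L$ is a Lipschitz constant of $\cH$ with respect to $x$ on
$\ol\Omega\times[-M,M]$.

\begin{lemma}\label{two}
Let $u$ be a $C^2$-function on an open set satisfying (\ref{L}), and let $\zeta(x)=\delta|x-a|^2$
with $\delta\geq0$, $a\in\R^n$. Suppose that
$$ \Phi(x,y)=u(x)-u(y)-\omega(|x-y|)-\zeta(x) $$
has a local maximum at a pair $x\neq y$ with $u(x)\geq u(y)$ and $\Gamma|\nabla\zeta(x)|\leq1$.
Let $\omega$ be $C^2$ near $r=|x-y|$, with $\omega'(r)\geq1$ and $\omega''(r)\leq0$. Then, with
$s=r\omega'(r)$,
\begin{equation}\label{key}
-\frac{r\omega''(r)}{\omega'(r)}\leq4\delta\Gamma^2\big(\zeta(x)+s\big)+\frac{3L}{\lambda}s^2 .
\end{equation}
\end{lemma}
\begin{proof}
1.) Put $e=(x-y)/r$. Then $q:=\nabla u(y)=\omega'e$ and $p:=\nabla u(x)=q+\nabla\zeta(x)$.
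Differentiating $\Phi(x+t\xi,y+t\eta)$ twice at $t=0$ gives
\begin{equation}\label{second}
\langle D^2u(x)\xi,\xi\rangle-\langle D^2u(y)\eta,\eta\rangle\leq
\omega''\langle e,\xi-\eta\rangle^2+\frac{\omega'}{r}|(\xi-\eta)^\perp|^2+2\delta|\xi|^2
\end{equation}
for all $\xi,\eta\in\R^n$, where $\perp$ denotes the component orthogonal to $e$.

2.) Write $\mu=\mu(q)$, $W=W(q)$ and $\beta=\langle A_\ve(q)^{-1}e,e\rangle^{-1/2}\geq\mu$. The
vector $m_1=\beta\,\Sigma(q)^TA_\ve(q)^{-1}e$ has length one, and $\Sigma(q)m_1=\beta e$. We
complete it to an orthonormal basis $(m_i)$ of $\R^{2n+1}$ and set
$$ \xi_i=\Sigma(p)m_i\quad(i\geq1),\qquad\eta_1=-\Sigma(q)m_1,\qquad\eta_i=\Sigma(q)m_i\quad(i\geq2). $$
Then $\xi_i-\eta_i=(\Sigma(p)-\Sigma(q))m_i$ for $i\geq2$, while for $i=1$ there is the additional
term $2\beta e$. Lemma \ref{root} yields
$$ \langle e,\xi_1-\eta_1\rangle\geq2\beta-\mu\geq\mu,\qquad
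\sum_i|(\xi_i-\eta_i)^\perp|^2\leq\Gamma^2\mu^2|\nabla\zeta|^2,\qquad
\sum_i|\xi_i|^2\leq\Gamma^2\mu^2W^2 . $$
We sum (\ref{second}) over the pairs $(\xi_i,\eta_i)$ and use $\omega''\leq0$:
$$ -Lr\leq Q_\ve u(x)-Q_\ve u(y)\leq
\mu^2\Big(\omega''+\frac{\omega'}{r}\Gamma^2|\nabla\zeta|^2+2\delta\Gamma^2W^2\Big). $$
Here $|\nabla\zeta|^2=4\delta\zeta$, $W^2\leq2(\omega')^2$ and
$\mu^{-2}\leq W^3/\lambda\leq3(\omega')^3/\lambda$. Multiplication by $r/(\mu^2\omega')$ gives
(\ref{key}).
\end{proof}

\section{Global and interior gradient estimates}

The first estimate replaces the gradient maximum principle of \cite{BD}, for which (\ref{a3})
was needed. Both estimates of this section are uniform in $\ve\in[0,1]$.

\begin{theorem}[global estimate]\label{global}
Let $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ satisfy (\ref{L}) and $\operatorname{osc}u\leq M$. Suppose
that, for some $\tau,B\geq0$,
$$ |u(x)-u(y)|\leq\tau+B|x-y|\quad\mbox{for all }x\in\ol\Omega,\ y\in\partial\Omega. $$
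Then, with $K=\sqrt{3L/\lambda}$,
$$ |u(x)-u(y)|\leq\tau+(1+B)e^{KM}|x-y|\quad\mbox{for all }x,y\in\ol\Omega. $$
\end{theorem}
\begin{proof}
Let $k=(1+B)e^{KM}$ and
\begin{equation}\label{log}
\omega(r)=\frac1K\log(1+Kkr),\quad\mbox{so that}\quad
\omega'=ke^{-K\omega},\quad\omega''=-K(\omega')^2,\quad r\omega'<\frac1K .
\end{equation}
Suppose that $u(x)-u(y)-\tau-\omega(|x-y|)$ has a positive maximum on $\ol\Omega\times\ol\Omega$.
At a maximum point we have $u(x)>u(y)$ and $\omega(r)<M$. Hence $\omega'(r)\geq1+B$, and
$\omega(r)\geq Br$ by concavity. So neither $x$ nor $y$ lies on $\partial\Omega$. Lemma \ref{two}
with $\delta=0$ gives $Ks\leq K^2s^2$, which contradicts $0<s<1/K$. Since $\omega(r)\leq kr$, the
theorem follows.
\end{proof}

\begin{theorem}[interior gradient estimate]\label{interior}
Let $\delta=1/(4\Gamma)$. Assumptions:
\begin{itemize}
\item[a)] The function $u\in C^2(B_{3R}(x_0))$ satisfies (\ref{L}), and $LR^2\leq\lambda$.
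\item[b)] For some $\rho\in(0,R]$ we have $|u(x)-u(y)|\leq\delta R$ whenever $|x-y|\leq\rho$.
\end{itemize}
Then $|\nabla u(x_0)|\leq6R/\rho$.
\end{theorem}
\begin{proof}
1.) Passing to $u(x_0+Rx)/R$ we may assume $x_0=0$, $R=1$ and $L\leq\lambda$. Put
$r_0=\delta\rho/2$. Let $\omega\in C^0([0,r_0])\cap C^2((0,r_0])$ be concave with
\begin{equation}\label{adm}
\omega(0)=0,\qquad\omega(r_0)\geq\delta,\qquad\omega'\geq1.
\end{equation}
For $|a|\leq1$ consider the function $\Phi$ of Lemma \ref{two} on the compact set
$\{|x-a|\leq1,\ |x-y|\leq r_0\}$. On this set $\Gamma|\nabla\zeta|\leq1/2$. By b) we have
$\Phi\leq0$ if $|x-a|=1$, if $|x-y|=r_0$, or if $x=y$. Thus Lemma \ref{two} applies at any positive
maximum. There
$$ \zeta+s\leq\zeta+\omega(r)<u(x)-u(y)\leq\delta\leq\tfrac14, $$
and so $3s^2\leq\Gamma s$. As $4\delta\Gamma^2=\Gamma$, inequality (\ref{key}) gives
\begin{equation}\label{key2}
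-\frac{r\omega''(r)}{\omega'(r)}\leq2\Gamma(\zeta+s)<\frac{u(x)-u(y)}{2\delta}.
\end{equation}

2.) The function $\omega(r)=\delta\sqrt{r/r_0}$ satisfies (\ref{adm}), since $\omega'\geq1/\rho$.
The left side of (\ref{key2}) equals $1/2$, and the right side is at most $1/2$. Hence
$\Phi\leq0$. Taking $x=a$ we obtain
\begin{equation}\label{hoelder}
u(a)-u(y)\leq\delta\sqrt{|a-y|/r_0}\qquad\mbox{for }|a|\leq1,\ |a-y|\leq r_0 .
\end{equation}

3.) Now let $a=0$, and define $\omega$ by $\omega(0)=0$ and
$\omega'(r)=\frac6\rho\exp(-\sqrt{r/r_0})$. Then $\omega'\geq2/\rho$, so (\ref{adm}) holds. The left
side of (\ref{key2}) equals $\frac12\sqrt{r/r_0}$. By (\ref{hoelder}), applied at the point $x$,
the right side is at most $\frac12\sqrt{r/r_0}$. Again $\Phi\leq0$, and therefore
$u(0)-u(y)\leq6|y|/\rho$ for $|y|\leq r_0$.
\end{proof}

\noindent{\it Remark:} By Theorem \ref{interior}, a bounded equicontinuous family of solutions has
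locally bounded gradients. This is all that the Dirichlet problem requires. We do not claim an
interior bound in terms of $\sup|u|$ alone.

\section{Subsolutions and $C^0$-estimate}

\begin{definition}
A bounded, locally Lipschitz function $v:\Omega\to\R$ is a {\it subsolution} if
$Q\phi(x)\geq\cH(x,v(x))$ whenever $\phi\in C^2$ and $v-\phi$ has a local maximum at $x\in\Omega$.
It is a {\it supersolution} if the reverse inequality holds at local minima. We use the same terms
for $Q_\ve$ and for open subsets of $\Omega$.
\end{definition}

A bounded $C^2$-function is a subsolution exactly if $Qv\geq\cH(x,v)$. Subsolutions are preserved
by taking the maximum of two and by subtracting a positive constant.

We shall often use the following {\it reflection}. Let $J=\operatorname{diag}(-1,\dots,-1,1)$.
Replacing $u$ by $-u$ changes $G(p)$ into the weight $JG(Jp)J$, $\cH(x,z)$ into $-\cH(x,-z)$, and
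$H_G^\pm$ into $-H_G^\mp$. It exchanges subsolutions and supersolutions.

Let $u$ be $C^2$ on a compact set. As long as $t\gamma e^{\gamma x_1}\leq1$ there, we have
\begin{equation}\label{strict}
Q_\ve(u-te^{\gamma x_1})\leq Q_\ve u+te^{\gamma x_1}(C\gamma-c\gamma^2)
\end{equation}
with $C,c>0$ independent of $t,\gamma>0$. The right side is less than $Q_\ve u$ for large $\gamma$.
This gives the comparison principle on which our $C^0$-estimate rests.

\begin{lemma}\label{comp}
Let $U\subset\Omega$ be open and let $v\in C^0(\ol U)$ be a subsolution for $Q_\ve$ in $U$. Let
$u\in C^2(U)\cap C^0(\ol U)$ satisfy $Q_\ve u\leq\cH(x,u)$. If $v\leq u$ on $\partial U$, then
$v\leq u$ in $U$.
\end{lemma}
\begin{proof}
Suppose $m=\max(v-u)>0$. We apply (\ref{strict}) with large $\gamma$ on the compact set
$\{v-u\geq m/2\}\subset U$. For small $t$ the maximum of $v-u+te^{\gamma x_1}$ is attained in this
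set. There $\cH(x,v)\leq Q_\ve(u-te^{\gamma x_1})<\cH(x,u)$, although $v>u$.
\end{proof}

Let $y\in\partial\Omega$ have inner normal $\nu$, principal curvatures $\kappa_i$ and orthonormal
principal directions $e_i$. For $t\geq0$ with all $t\kappa_i<1$ put
$$ S_t=\sum_{i=1}^{n-1}\frac{\kappa_i}{1-t\kappa_i}\,e_ie_i^T,\qquad
H_y(t)=\tr\big(\hat G(\nu,0)S_t\big). $$
For small $t$ we have $\nabla d=\nu$ and $-D^2d=S_t$ at $y+t\nu$, see \cite[Lemma 14.17]{GT}. Let
$\Theta$ be the maximum of $\tr\hat G(\nu,0)$ over $\nu\in S^{n-1}$; for $G_0$ it equals $n-1$. Since
$\frac{d}{dt}S_t=S_t^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{riccati}
H_y(0)=H_G^+(y),\qquad H_y'\geq H_y^2/\Theta\geq0 .
\end{equation}

\begin{lemma}\label{dist}
Let $h\in C^1(\ol\Omega)$ satisfy $h>0$ and $\Theta|\nabla h|<h^2$ in $\ol\Omega$. Suppose that
$h\leq H_G^+$ on $\partial\Omega$, with strict inequality at one point at least. Then the equation
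$Qu=h$ has a subsolution.
\end{lemma}
\begin{proof}
We show that $v=\eta-d/\sigma$ is a subsolution for a suitable $\eta\in C^2(\ol\Omega)$ and small
$\sigma>0$.

1.) Let $v-\phi$ have a local maximum at $x\in\Omega$. After adding a constant,
$\psi=\sigma(\eta-\phi)$ touches $d$ from below at $x$. Write $x=y+t\nu$ with $y\in\partial\Omega$ and
$t=d(x)$. Let $y(s)$ be a curve in $\partial\Omega$ with $y(0)=y$ and $y'(0)=b$, and let $\xi\in\R^n$.
Then $\psi(x+s\xi)\leq|x+s\xi-y(s)|$ for small $s$, with equality at $s=0$. Hence $\nabla\psi(x)=\nu$ and
$$ \langle D^2\psi(x)\xi,\xi\rangle\leq\frac1t\,\big|\xi-\langle\xi,\nu\rangle\nu-b\big|^2-\langle S_0b,b\rangle
\qquad\mbox{for all }b\perp\nu . $$
For each $\xi$ the right side is thus bounded below in $b$, which forces $t\kappa_i<1$ for all $i$.
Minimising over $b$ gives $D^2\psi(x)\leq-S_t$. By the homogeneity of $G$,
\begin{equation}\label{qphi}
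Q\phi(x)\geq\tr\Big(\hat G(\nu-\sigma\nabla\eta,\sigma)\,(S_t+\sigma D^2\eta)\Big).
\end{equation}

2.) Put $f(s)=H_y(s)-h(y+s\nu)$ for $0\leq s\leq t$, and $c_0=\min(h^2/\Theta-|\nabla h|)>0$. We have
$f(0)\geq0$, and by (\ref{riccati}) $f'\geq c_0$ wherever $f\geq0$. Therefore
\begin{equation}\label{gain}
f(t)\geq H_G^+(y)-h(y)+c_0|x-y|\geq0 .
\end{equation}
Since $S_t-S_0\geq0$, we also have $\lambda|S_t-S_0|\leq H_y(t)-H_y(0)$, so $|S_t|\leq C(1+f(t))$.
Now $\hat G$ is Lipschitz near $S^n$. So there is a constant $C_0$, independent of $\eta$, such that
for $\sigma\leq\sigma_0(\eta)$ inequality (\ref{qphi}) implies
\begin{align}
Q\phi(x)-h(x)&\geq f(t)-C_0\sigma(1+|\nabla\eta|)(1+f(t))
+\sigma\tr\big(\hat G(\nu,0)D^2\eta\big)-C(\eta)\sigma^2\nonumber\\
&\geq\tfrac12f(t)+\sigma\big(P(x,y)-1\big),\label{final}
\end{align}
where
$$ P(x,y)=\tr\big(\hat G(\nu(y),0)D^2\eta(x)\big)-C_0\big(1+|\nabla\eta(x)|\big). $$

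3.) The boundary $\partial\Omega$ is connected. Otherwise $\R^n\setminus\ol\Omega$ would have a
bounded component. At a point of its closure farthest from the origin all $\kappa_i$ would be
negative, contradicting $H_G^+>0$.

The set $Z=\{y\in\partial\Omega:H_G^+(y)=h(y)\}$ is compact and is not all of $\partial\Omega$. Take a
Morse function on $\partial\Omega$. By connectedness, a diffeomorphism of $\partial\Omega$ moves its
finitely many critical points into $\partial\Omega\setminus Z$. After extension we obtain a
nonnegative $\vartheta\in C^2(\ol\Omega)$ whose tangential gradient has no zero on $Z$. For
$\eta=e^{\gamma\vartheta}$ and large $\gamma$ we get
$$ P(y,y)\geq e^{\gamma\vartheta}(c\gamma^2-C\gamma)-C_0\geq2\qquad\mbox{for }y\in Z. $$
By (\ref{gain}) and compactness there is $f_0>0$, independent of $\sigma$, such that $f(t)\leq f_0$
implies $P(x,y)\geq1$. In that case (\ref{final}) is nonnegative. If $f(t)>f_0$, it is nonnegative
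for small $\sigma$ because $P$ is bounded.
\end{proof}

\section{The boundary curvature condition}

\begin{lemma}\label{barrier}
Let $\vp\in C^2(\ol\Omega)$ satisfy $\cH(x,\vp(x))\leq H_G^+(x)$ on $\partial\Omega$.
\begin{itemize}
\item[a)] For each $T>0$ there are $d_1>0$ and a smooth increasing bijection
$\omega:[0,d_1]\to[0,T]$ such that $w=\vp-\omega(d)$ is $C^2$ and satisfies $Qw\geq\cH(x,w)$ on
$\{d\leq d_1\}$.
\item[b)] If a subsolution exists, then there is one which is Lipschitz on $\ol\Omega$ and equals
$\vp$ on $\partial\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Take $\omega$ from (\ref{log}), with $K\geq1$ and $k$ to be chosen, and define $d_1$ by
$\omega(d_1)=T$. Put $\sigma=1/\omega'(d)$. Then $d\leq\sigma\leq e^{KT}/k$ on $\{d\leq d_1\}$, so
$d$ and $\sigma$ are uniformly small when $k$ is large. We have
$$ A(\nabla w)=\sigma\,\hat G(\nabla d-\sigma\nabla\vp,\sigma),\qquad
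D^2w=D^2\vp-\frac1\sigma D^2d+\frac K{\sigma^2}\nabla d\,\nabla d^T . $$
For small $\sigma$ we also have $W(\nabla w)\leq2/\sigma$, hence $A(\nabla w)\geq\frac\lambda8\sigma^3E$.
Let $y$ be the boundary point nearest to $x$. Using (\ref{riccati}) we obtain
$$ Qw(x)\geq H_G^+(y)-C\sigma+\frac{\lambda K}{8}\sigma,\qquad
\cH(x,w(x))\leq\cH(x,\vp(x))\leq H_G^+(y)+Cd(x), $$
where $C$ does not depend on $K$ and $k$. Choose first $K\geq16C/\lambda$ and then $k$ large.

b) Let $v$ be a subsolution. We may assume $v\leq\min\vp-1$. Apply a) with $T>\max\vp-\inf v$. Then
$w>v$ near $\partial\Omega$ and $w<v$ near $\{d=d_1\}$. The function equal to $\max(v,w)$ on
$\{0<d\leq d_1\}$ and to $v$ on $\{d>d_1\}$ has the required properties.
\end{proof}

Next we show that (\ref{S}) is necessary. No sign condition on $\cH$ is needed.

\begin{theorem}[non-existence]\label{nonex}
If (\ref{S}) fails, then for some $g\in C^{2+\alpha}(\partial\Omega)$ problem (\ref{DP}) has no
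solution in $C^2(\ol\Omega)$.
\end{theorem}
\begin{proof}
By reflection we may assume $\cH(x_0,z_0)>H_G^+(x_0)$ with $x_0\in\partial\Omega$. We may also assume
that there is a solution $u_0\in C^2(\ol\Omega)$ for $g=0$. Perturbing $u_0$ as in (\ref{strict})
and adding a large constant, we find $v\in C^2(\ol\Omega)$ and $\eta>0$ with
$$ Qv\leq\cH(x,v)-\eta,\qquad v\geq\max(z_0,0). $$
Put $m=\max v$. All balls in this proof are centred at $x_0$.

1.) On $\Omega\cap B_b$ let $w=m+\gamma(\sqrt b-\sqrt d)\geq m$. With $\sigma=2\sqrt d/\gamma$, the
upper bound in (\ref{ell}) gives
\begin{equation}\label{sqrt}
Qw\leq-\tr\big(\hat G(\nabla d,\sigma)D^2d\big)+\frac{2\Lambda}{\gamma^2}<\cH(x,z_0)\leq\cH(x,w),
\end{equation}
if $\gamma$ is fixed sufficiently large and $b$ is sufficiently small.

2.) Let $r=|x-x_0|$ and $e=\nabla r$. For a convex nonincreasing $C^2$-function $\psi(r)$ put
$s=-\psi'$ and $\theta=s/(1+s)$, so that $\psi''=(1+s)^2|\theta'|$. For $q=\nabla v-se$ the number
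$W(q)$ is comparable to $1+s$, and the component of $q$ orthogonal to $e$ is bounded. Thus
(\ref{ell}) yields
$$ \langle A(q)e,e\rangle\leq\frac{C}{(1+s)^3},\qquad
\langle A(q)\xi,\xi\rangle\geq\frac{c}{1+s}\quad\mbox{for unit vectors }\xi\perp e. $$
As $A$ is bounded and Lipschitz, $|A(q)-A(\nabla v)|\leq C\theta$. Consequently
$$ Q(v+\psi)\leq Qv+C_1\theta+C_1|\theta'|-c_1\theta/r $$
with $C_1,c_1>0$ independent of $\psi$. Fix $\kappa>0$ with $C_1\kappa<\min(\eta,c_1/2)$, and fix
$b\leq\min(1,c_1/(2C_1))$ such that (\ref{sqrt}) holds. Define $\theta$ on $(0,b]$ by
$$ -\theta'=\kappa\,(b-r+\theta/r),\qquad\theta(b)=0. $$
From $(r^\kappa\theta)'=-\kappa r^\kappa(b-r)$ we see that $\theta$ is positive and decreasing on
$(0,b)$ and that $\theta(a)=1$ for some $a\in(0,b)$. Put $\psi(r)=\int_r^b\theta/(1-\theta)$ for
$a<r\leq b$ and $\psi=0$ for $r\geq b$. Then $\psi\in C^2((a,\infty))$, $\psi\to\infty$ as
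$r\downarrow a$, and
\begin{equation}\label{neck}
Q(v+\psi)<\cH(x,v)\leq\cH(x,v+\psi)\qquad\mbox{in }\Omega\setminus\ol{B_a}.
\end{equation}

3.) Let $u\in C^2(\ol\Omega)$ solve (\ref{DP}) with $g=0$ on $\partial\Omega\setminus B_a$. By
(\ref{neck}), $u-v-\psi$ has no positive maximum on $\ol\Omega\setminus\ol{B_a}$. Hence
$u\leq m\leq w$ on $\ol\Omega\cap\partial B_b$. By (\ref{sqrt}), a positive maximum of $u-w$ over
$\ol\Omega\cap\ol{B_b}$ cannot lie in $\Omega\cap B_b$. It cannot lie on $\partial\Omega\cap B_b$
either, because the inner normal derivative of $u-w$ is $+\infty$ there. So
$g(x_0)\leq m+\gamma\sqrt b$. Any $g$ supported in $B_a$ which violates this bound admits no solution.
\end{proof}

\section{The Dirichlet problem}

For given boundary values, the boundary curvature condition is needed only along the graph of $g$.

\begin{theorem}[existence]\label{exist}
Assumptions:
\begin{itemize}
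\item[a)] The equation $Qu=\cH(x,u)$ has a subsolution and a supersolution in $\Omega$.
\item[b)] The function $g\in C^0(\partial\Omega)$ satisfies
$H_G^-(x)\leq\cH(x,g(x))\leq H_G^+(x)$ for all $x\in\partial\Omega$.
\end{itemize}
Then (\ref{DP}) has a unique solution $u\in C^{2+\alpha}(\Omega)\cap C^0(\ol\Omega)$. If
$g\in C^{2+\alpha}(\partial\Omega)$, then $u\in C^{2+\alpha}(\ol\Omega)$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{comp}.

1.) Let $\ve>0$ and $\vp\in C^{2+\alpha}(\ol\Omega)$. We claim that $Q_\ve u=\cH(x,u)$ has a solution in
$C^{2+\alpha}(\ol\Omega)$ with boundary values $\vp$. By \cite[Theorem 13.8]{GT} it suffices to bound
in $C^1(\ol\Omega)$, uniformly in $t\in[0,1]$, all $C^{2+\alpha}(\ol\Omega)$-solutions of
$$ Q_\ve u=t\,\cH(x,u)\quad\mbox{in }\Omega,\qquad u=t\vp\quad\mbox{on }\partial\Omega . $$
Such a function solves a linear equation $a^{ij}\partial_{ij}u+cu=t\,\cH(x,0)$ with $c\leq0$, whose
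ellipticity constants depend only on $\ve$ and $G$. So $|u|\leq C$ by \cite[Theorem 3.7]{GT}, and
then $|a^{ij}\partial_{ij}(u-t\vp)|\leq C$. The usual barriers $C(\rho^{-l}-|x-y_0|^{-l})$, for exterior
balls $B_\rho(y_0)$ and large $l$, give $|u-t\vp|\leq Cd$. Theorem \ref{global} with $\tau=0$ now
bounds $\nabla u$.

2.) Choose $g_j\in C^{2+\alpha}(\ol\Omega)$ converging to $g$ uniformly on $\partial\Omega$. Let $u_j$ be
the solution from 1.) for $\ve=1/j$ and $\vp=g_j$. Given $\tau>0$, choose $\vp^\pm\in C^2(\ol\Omega)$ with
$$ g-\tau\leq\vp^-<g<\vp^+\leq g+\tau\qquad\mbox{on }\partial\Omega. $$
Then $\cH(x,\vp^-)\leq H_G^+$ and $\cH(x,\vp^+)\geq H_G^-$ on $\partial\Omega$. Lemma \ref{barrier} b) and
its reflection give a Lipschitz subsolution $w^-$ and a Lipschitz supersolution $w^+$ with boundary
values $\vp^-$ and $\vp^+$. Let $B_\tau$ be a Lipschitz constant for both. A test function for $w^\pm$ has
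gradient at most $B_\tau$ at the point of contact. So for large $j$ these functions are also a
subsolution and a supersolution for $Q_{1/j}$, and Lemma \ref{comp} gives
$$ w^-\leq u_j\leq w^+\qquad\mbox{for }j\geq j(\tau). $$
Taking $\tau=1$ we see that the $u_j$ are uniformly bounded. Hence they satisfy (\ref{L}) with a
common $L$. For general $\tau$ we get $|u_j(x)-u_j(y)|\leq2\tau+B_\tau|x-y|$ if $y\in\partial\Omega$.
By Theorem \ref{global},
\begin{equation}\label{equi}
|u_j(x)-u_j(y)|\leq2\tau+C_\tau|x-y|\qquad\mbox{for }x,y\in\ol\Omega,\ j\geq j(\tau).
\end{equation}
Each $u_j$ is uniformly continuous, so the sequence is equicontinuous on $\ol\Omega$.

3.) Let $\Omega'\subset\subset\Omega$. Theorem \ref{interior} bounds $\nabla u_j$ on $\Omega'$ independently
of $j$. Thus $Qu_j=\cH(x,u_j)$ in $\Omega'$ for large $j$. The interior H\"older estimate for the
gradient \cite[Theorem 13.6]{GT} and the Schauder estimates give local $C^{2+\alpha}$-bounds. A
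subsequence converges uniformly on $\ol\Omega$, and locally in $C^2$, to the desired solution.

4.) If $g\in C^{2+\alpha}(\partial\Omega)$, we let $g_j=\vp^+=\vp^-$ be a fixed $C^{2+\alpha}$-extension of
$g$. Then (\ref{equi}) holds with $\tau=0$. So for large $j$ the function
$u_j\in C^{2+\alpha}(\ol\Omega)$ itself solves (\ref{DP}).
\end{proof}

For $G_0$, assumption a) can be expressed by integral inequalities, see \cite{Giu}. In the absence
of a divergence structure we describe its failure geometrically. Note that
$$ H_G[f]:=-\tr\big(G(\nabla f)D^2f\big),\qquad f\in C^2(\R^{n+1}),\quad\nabla f\neq0, $$
is the weighted mean curvature of the level sets of $f$ for the normal $\nabla f/|\nabla f|$. For
$f=z-\phi(x)$ it equals $Q\phi$.

\begin{definition}
Let $\cH=\cH(x)$. A nonempty closed set $\cK\subset\ol\Omega\times\R$ is an {\it obstruction} if it
has one of the following two properties.
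\begin{itemize}
\item[$(+)$] The height $z$ is bounded below on $\cK$, and $H_G[f](x,z)\leq\cH(x)$ whenever
$f\in C^2(\R^{n+1})$ and $f|_\cK$ has a local minimum at a point $(x,z)$ with $\nabla f\neq0$.
\item[$(-)$] The height $z$ is bounded above on $\cK$, and $H_G[f](x,z)\geq\cH(x)$ whenever
$f\in C^2(\R^{n+1})$ and $f|_\cK$ has a local maximum at a point $(x,z)$ with $\nabla f\neq0$.
\end{itemize}
\end{definition}

The two types are exchanged by reflection. A closed ball of radius $R$ in $\ol\Omega\times\R$ is an
obstruction if $R\,\cH\geq\max_{S^n}\tr G$. Such balls lie behind the non-existence result
\cite[Theorem 3]{BD}. We can now prove our main result.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $g\in C^{2+\alpha}(\partial\Omega)$, problem (\ref{DP}) has a solution in
$C^{2+\alpha}(\ol\Omega)$.
\item[(ii)] Condition (\ref{S}) holds, and there are a subsolution and a supersolution.
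\end{itemize}
If $\cH$ does not depend on $z$, they are also equivalent to
\begin{itemize}
\item[(iii)] Condition (\ref{S}) holds, and there is no obstruction.
\end{itemize}
If (i) holds, then (\ref{DP}) has a unique solution in $C^{2+\alpha}(\Omega)\cap C^0(\ol\Omega)$ for
every $g\in C^0(\partial\Omega)$.
\end{theorem}
\begin{proof}
A bounded solution is both a subsolution and a supersolution. So Theorems \ref{nonex} and
\ref{exist} give the equivalence of (i) and (ii), and the last assertion. Now let $\cH=\cH(x)$.

1.) Assume (i). Perturbing a solution by the reflected form of (\ref{strict}) and extending it, we
get $\phi\in C^2(\R^n)$ with $Q\phi>\cH$ on $\ol\Omega$. On an obstruction of type $(+)$ the function
$f=z-\phi(x)$ would attain a minimum, and there $Q\phi\leq\cH$. Type $(-)$ is excluded by reflection.
This proves (iii).

2.) Assume (iii). We use the regularisation of Schoen and Yau \cite{SY}, which was applied to
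prescribed mean curvature graphs in \cite{Zh}. Consider
$$ Qu_j=\cH(x)+u_j/j\quad\mbox{in }\Omega,\qquad u_j=0\quad\mbox{on }\partial\Omega. $$
The constants $\mp j\max|\cH|$ are a subsolution and a supersolution, so Theorem \ref{exist} provides
$u_j\in C^{2+\alpha}(\ol\Omega)$. Suppose first that $|u_j|\leq T$ for all $j$. The barrier $w\leq0$ of
Lemma \ref{barrier} a) for $\vp=0$ satisfies $Qw\geq\cH+w/j$. Comparison with $w$ and with the
corresponding upper barrier gives $|u_j|\leq Cd$. By Theorem \ref{global} the $u_j$ are uniformly
Lipschitz. As in step 3.) of the previous proof, a subsequence converges to a bounded solution of
$Qu=\cH$, and (ii) follows.

3.) It remains to exclude that the $u_j$ are unbounded. After reflection and passage to a subsequence
we would have $m_j=\min u_j\to-\infty$. The closed sets
$$ \cK_j=\{(x,z):x\in\ol\Omega,\ z\geq u_j(x)-m_j\} $$
all meet $\ol\Omega\times\{0\}$. Along a subsequence, their distance functions converge locally
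uniformly to that of a nonempty closed set $\cK\subset\ol\Omega\times[0,\infty)$.

Let $f|_\cK$ have a local minimum at $X=(x,z)$ with $\nabla f(X)\neq0$. Adding $|\cdot-X|^4$ we may
assume that the minimum is strict. Then $f|_{\cK_j}$ has local minima at points $X_j=(x_j,z_j)\to X$.
For large $j$ we have $u_j(x_j)\leq z_j+m_j<0$, so $x_j\in\Omega$. Since $\nabla f(X_j)\neq0$, the point
$X_j$ lies on the graph of $u_j-m_j$, and $\nabla f(X_j)=c\,(-q,1)$ with $q=\nabla u_j(x_j)$ and $c>0$.

Let $I\xi=(\xi,\langle q,\xi\rangle)$. The second order condition along the graph reads
$I^TD^2f\,I+c\,D^2u_j\geq0$. As $I\pi$ is the identity on the range of $G(-q,1)$, we have
$G(-q,1)=IA(q)I^T$. Therefore
$$ H_G[f](X_j)=-\frac1c\tr\big(A(q)\,I^TD^2f\,I\big)\leq Qu_j(x_j)\leq\cH(x_j). $$
In the limit we see that $\cK$ is an obstruction, contrary to (iii).
\end{proof}

Here are three explicit conditions for solvability. The second is of the type introduced by Bakel'man
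for height estimates, compare \cite[Chapter 10]{GT}. The third is a weighted form of a condition
in \cite{Se}.

\begin{corollary}\label{explicit}
Put $h=\cH(\cdot,0)$. Assumption a) of Theorem \ref{exist} holds in each of the following cases.
\begin{itemize}
\item[1)] $\Omega\subset B_R(0)$ and $R|h|\leq\tr G(p)$ for all $p\in S^n$.
\item[2)] $\int_\Omega|h|^n\,dx<n^n\int_{\R^n}\det A(q)\,dq$.
\item[3)] $h\in C^1(\ol\Omega)$ and $\Theta|\nabla h|<h^2$ in $\ol\Omega$. Moreover, on $\partial\Omega$
either $0<h\leq H_G^+$ and $h\not\equiv H_G^+$, or $H_G^-\leq h<0$ and $h\not\equiv H_G^-$.
\end{itemize}
In each case, statement (i) of Theorem \ref{main} is equivalent to (\ref{S}).
\end{corollary}
\begin{proof}
The conditions are invariant under reflection, so we only need a subsolution. It suffices to find
one for $Qu=h$: once shifted to be nonpositive, it is a subsolution for $\cH$.

In case 1) we take the spherical cap $v=-\sqrt{R^2-|x|^2}$ as in \cite{BD}. It satisfies
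$Qv=\tr G(N)/R\geq h$, where $N$ is its upper normal.

In case 2) there are a ball $B\supset\ol\Omega$, a second ball $B'$ and a smooth positive function $f$
on $\ol B$ such that $f\geq(|h|/n)^n$ in $\Omega$ and $\int_Bf=\int_{B'}\det A$. For positive H\"older
continuous densities of equal mass on two closed balls, the convex potential of the optimal
transport map is $C^2$ in the interior, by Caffarelli \cite{Ca}. This gives a convex $v\in C^2(B)$ with
$\det A(\nabla v)\det D^2v=f$. The inequality of arithmetic and geometric means yields
$Qv\geq nf^{1/n}\geq h$.

In case 3) we use Lemma \ref{dist} if $h>0$, and a constant if $h<0$.
\end{proof}

\noindent{\it Remarks:}
\begin{itemize}
\item[1.)] Case 1) contains the existence theorem of \cite{BD}, without (\ref{a3}), with equality
allowed in (\ref{a2}), and for continuous boundary values.
\item[2.)] If (\ref{a3}) holds, then either $h\equiv0$ or $h$ has no zero. Since
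$\Theta<\max_{S^n}\tr G$, conditions (\ref{a2}) and (\ref{a3}) imply 1) or 3). So (\ref{a1}) is also
redundant in that theorem.
\end{itemize}

For a constant $h$, let us call $(\Omega,h)$ {\it critical} if $H_G^+\equiv h>0$ or $H_G^-\equiv h<0$ on
$\partial\Omega$.

\begin{corollary}\label{constant}
Let $\cH\equiv h$ be constant and let $(\Omega,h)$ not be critical. Then (\ref{DP}) is solvable in
$C^{2+\alpha}(\ol\Omega)$ for all $g\in C^{2+\alpha}(\partial\Omega)$ if and only if
$$ H_G^-\leq h\leq H_G^+\qquad\mbox{on }\partial\Omega. $$
In that case it is solvable in $C^{2+\alpha}(\Omega)\cap C^0(\ol\Omega)$ for all continuous $g$.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{nonex}. For sufficiency, apply case 1) of Corollary \ref{explicit} if $h=0$,
and case 3) otherwise.
\end{proof}

In the critical case Theorem \ref{main} still applies, but solvability is no longer determined by
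$\Omega$, $h$ and $H_G^\pm$. Our example uses a convex graph asymptotic to a cylinder. Surfaces of this
shape, with mean curvature depending on the normal, were constructed by Bueno, G\'alvez and Mira
\cite{BGM}.

\begin{example}\label{ex}
Let $\Omega=B_1(0)$ and $h=n-1$. Choose a smooth positive function $m$ on $[-1,1]$ with
$$ m(t)=\frac{n-1}{(1+t)(n-1+t)}\quad\mbox{for }0\leq t\leq1,\qquad\mbox{and put}\quad
G(p)=m\Big(\frac{p_{n+1}}{|p|}\Big)G_0(p). $$
Since $m(0)=1$, we have $H_G^\pm=H_{G_0}^\pm=\pm(n-1)$, so (\ref{S}) holds for both weights. For $G_0$ the
problem is solvable for all $g$, by case 1) of Corollary \ref{explicit}. For $G$ it is solvable for
{\it no} continuous $g$. Indeed, let $U=-\log(1-|x|^2)$. Then
$$ t:=\frac1{W(\nabla U)}=\frac{1-|x|^2}{1+|x|^2},\qquad
\operatorname{div}\frac{\nabla U}{W(\nabla U)}=\operatorname{div}\frac{2x}{1+|x|^2}=(1+t)(n-1+t), $$
and so $QU=n-1$. Suppose that $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ solves the same equation, and let
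$c\in\R$. Then $u\leq U-c$ on $\partial B_r(0)$ for $r$ close to $1$. Lemma \ref{comp} gives
$u(0)\leq-c$ for every $c$, which is impossible.
\end{example}

\begin{thebibliography}{99}
\bibitem{AC} B.~Andrews, J.~Clutterbuck: {\it Time-interior gradient estimates for quasilinear
parabolic equations}. Indiana Univ. Math. J. 58, 351--380, 2009.
\bibitem{Ba} G.~Barles: {\it Interior gradient bounds for the mean curvature equation by viscosity
solutions methods}. Differential Integral Equations 4, 263--275, 1991.
\bibitem{Be} M.~Bergner: {\it The Dirichlet problem for graphs of prescribed anisotropic mean
curvature in $\R^{n+1}$}. Analysis (Munich) 28, 149--166, 2008.
\bibitem{BD} M.~Bergner, J.~Dittrich: {\it On surfaces of prescribed weighted mean curvature}.
arXiv:0711.2406, 2007.
\bibitem{BGM} A.~Bueno, J.A.~G\'alvez, P.~Mira: {\it Rotational hypersurfaces of prescribed mean
curvature}. arXiv:1902.09405, 2019.
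\bibitem{Ca} L.A.~Caffarelli: {\it The regularity of mappings with a convex potential}.
J. Amer. Math. Soc. 5, 99--104, 1992.
\bibitem{CLL} L.~Chen, J.~Lan, H.~Liu: {\it Anisotropic minimal surface equation with Dirichlet
boundary condition}. arXiv:2607.17853, 2026.
\bibitem{Gia} M.~Giaquinta: {\it On the Dirichlet problem for surfaces of prescribed mean curvature}.
Manuscripta Math. 12, 73--86, 1974.
\bibitem{GT} D.~Gilbarg, N.S.~Trudinger: {\it Elliptic Partial Differential Equations of Second
Order}. Second edition, Springer, 1983.
\bibitem{Giu} E.~Giusti: {\it On the equation of surfaces of prescribed mean curvature. Existence and
uniqueness without boundary conditions}. Invent. Math. 46, 111--137, 1978.
\bibitem{IL} H.~Ishii, P.-L.~Lions: {\it Viscosity solutions of fully nonlinear second-order elliptic
partial differential equations}. J. Differential Equations 83, 26--78, 1990.
\bibitem{Ma} T.~Marquardt: {\it Remark on the anisotropic prescribed mean curvature equation on
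arbitrary domains}. Math. Z. 264, 507--511, 2010.
\bibitem{SY} R.~Schoen, S.-T.~Yau: {\it Proof of the positive mass theorem. II}.
Comm. Math. Phys. 79, 231--260, 1981.
\bibitem{Se} J.~Serrin: {\it The problem of Dirichlet for quasilinear elliptic differential equations
with many independent variables}. Philos. Trans. Roy. Soc. London Ser. A 264, 413--496, 1969.
\bibitem{Si1} L.~Simon: {\it Interior gradient bounds for non-uniformly elliptic equations}.
Indiana Univ. Math. J. 25, 821--855, 1976.
\bibitem{Si2} L.~Simon: {\it Equations of mean curvature type in 2 independent variables}.
Pacific J. Math. 69, 245--268, 1977.
\bibitem{Zh} H.~Zhou: {\it A blow-up method to prescribed mean curvature graphs with fixed
boundaries}. arXiv:2208.07213, 2022.
\end{thebibliography}
\end{document}
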